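# Spectral gaps for the pCN algorithm from a one-step contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the preconditioned Crank–Nicolson (pCN) algorithm for a measure that has a density with respect to a Gaussian measure on a Hilbert space. Hairer, Stuart and Vollmer proved that it has Wasserstein and $L^2$-spectral gaps which are uniform in the dimension. Their proof rests on the weak Harris theorem. It treats separately near and distant pairs of points, the centre and the tails, and globally and locally Lipschitz potentials.

We give a short, self-contained proof under weaker assumptions. The main step is that $e^{-\tau}$ is a submartingale, where $\tau$ is a weighted distance between two chains driven by the same noise. This follows from $e^u\ge 1+u$ and holds for all pairs of points at once, so that no Harris-type theorem is needed. The same coupling gives the strong law of large numbers and the central limit theorem for every initial condition.

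## 1. Introduction

This article gives a simple proof that the convergence rate of the pCN algorithm does not deteriorate with the dimension. The question arises in Bayesian inverse problems and in the simulation of conditioned diffusions, where the target lives on a function space and is sampled through finer and finer truncations [Beskos et al. (2008), Cotter et al. (2013)].

Let $\gamma$ be a centred Gaussian measure on a separable Hilbert space $\mathcal H$. It is the law of $\xi=\sum_i\lambda_i\xi_ie_i$, where $(e_i)$ is an orthonormal basis, $\sum_i\lambda_i^2<\infty$, and the $\xi_i$ are independent standard normal variables. Let $\Pi_m$ be the orthogonal projection onto $\mathcal H_m=\operatorname{span}(e_1,\dots,e_m)$. We allow $m=\infty$, in which case $\mathcal H_m=\mathcal H$. Given a potential $\Phi:\mathcal H\to\mathbb R$, the targets are the probability measures

$$\mu_m(dx)\propto e^{-\Phi(x)}\gamma_m(dx),\qquad \gamma_m=\mathcal L(\Pi_m\xi).$$

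For a fixed $\delta\in(0,\frac12]$, the pCN algorithm proposes a move from $x$ to $\sqrt{1-2\delta}\,x+\sqrt{2\delta}\,\Pi_m\xi$ and applies the Metropolis–Hastings rule. The main result of Hairer, Stuart and Vollmer (2014), cited below as HSV, is informally the following. Theorems 2.3, 2.4 and 4.1 are the precise versions.

**Claim.** *Suppose that proposals near their mean are accepted with probability bounded below, and that the local Lipschitz constant of $\Phi$ does not grow too fast. Then the pCN chain:*

I. *has $\mu_m$ as its only invariant probability measure;*

II. *has a Wasserstein spectral gap, uniformly in $m\le\infty$;*

III. *has an $L^2$-spectral gap, uniformly in $m\le\infty$;*

IV. *obeys a strong law and a central limit theorem from every starting point.*

The idea of our proof is easiest to see when $\Phi$ has a global Lipschitz constant $L$. Drive two chains at distance $s$ by the same random input, and call their new distance $s'$. With probability at least some $p>0$ both accept, and then $s'=(1-\rho)s$ for a fixed $\rho>0$. If both reject, then $s'=s$. With probability at most $2Ls$ exactly one accepts, and then we use only that $e^{-\ell s'}\ge0$. For every $\ell>0$ this gives

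$$\mathbb E\,e^{-\ell s'}\ \ge\ e^{-\ell s}\,(1+p\rho\ell s-2Ls).\tag{1.1}$$

The gain and the loss are both linear in $s$, so a single large $\ell$ works at every distance. For locally Lipschitz $\Phi$ we multiply $s$ by a convex weight, and the computation is almost unchanged.

### 1.1. Literature review

HSV apply the weak Harris theorem of Hairer, Mattingly and Scheutzow (2011). Its hypotheses are a drift condition, a contraction for nearby points and a smallness condition for bounded sets. HSV verify them in their Lemmas 3.2–3.7, obtaining smallness from long runs of accepted proposals.

The same scheme is used by Hosseini and Johndrow (2023) for non-Gaussian priors and by Carigi et al. (2026) for multiproposal versions of pCN. Durmus, Fort and Moulines (2016) obtain subgeometric rates for pCN from a nonexpanding coupling and multi-step coupling sets. Other general drift and contraction theorems are given by Durmus and Moulines (2015) and Qin and Hobert (2022).

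Different arguments are available under convexity. Eberle (2014) and Andrieu et al. (2024) give explicit rates for log-concave targets. Kim and Rao (2026) prove a dimension-independent $L^2$-gap for locally bounded quasiconvex potentials. These results do not contain the theorem of HSV, which assumes no convexity.

Several of our ingredients are borrowed.

- The coupling is the basic coupling of HSV. The passage to $L^2$ is a variant of the argument that HSV attribute to F.-Y. Wang.
- Concave functions of the distance are a standard tool [Chen and Wang (1997), Eberle (2016), Eberle and Majka (2019)]. An exponential profile is used for Hamiltonian Monte Carlo by Bou-Rabee, Eberle and Zimmer (2020), and together with a Lyapunov weight by Bou-Rabee and Eberle (2021).
- The square-root weighting and its treatment by the Cauchy–Schwarz inequality, used in Section 3.3, come from the proof of the weak Harris theorem.
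- Hosseini and Johndrow (2023) already use an explicitly weighted distance in place of a path metric.

What appears to be new is inequality (1.1) for the accept–reject step and its weighted form, Lemma 3.2. That lemma replaces the two contraction lemmas and the two smallness lemmas of HSV. A single convexity inequality replaces their Gaussian tail estimates.

### 1.2. Outline

Section 2 states the results and compares the assumptions with those of HSV. Section 3 proves the two spectral gaps. Section 4 treats sample averages, and Section 5 concludes. The Appendix collects the standard facts about $\gamma$ and $\mu_m$ that we use.

## 2. Main results

### 2.1. The algorithm

Put $\rho=1-\sqrt{1-2\delta}\in(0,1]$ and $\alpha(x,y)=1\wedge e^{\Phi(x)-\Phi(y)}$. One step from $x\in\mathcal H_m$ is as follows.

1. Draw $\xi\sim\gamma$ and an independent $U$, uniform on $[0,1]$. Set $\zeta=\sqrt{2\delta}\,\xi$.
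2. Propose $p_x=(1-\rho)x+\Pi_m\zeta$.
3. Move to $p_x$ if $U\le\alpha(x,p_x)$. Otherwise stay at $x$.

We write $\mathcal P_m$ for the resulting Markov kernel on $\mathcal H_m$.

### 2.2. Preliminaries

We use the distances of HSV. Let $V$ be one of the functions

$$V(x)=\|x\|^i\quad(i\ge1),\qquad V(x)=e^{v\|x\|}\quad(v>0).\tag{2.1}$$

For $\varepsilon>0$ and $\eta\ge0$, set

$$d(x,y)=1\wedge\inf_{T,\psi}\frac1\varepsilon\int_0^Te^{\eta\|\psi(t)\|}\,dt,\qquad \tilde d(x,y)=\sqrt{d(x,y)\,\big(1+V(x)+V(y)\big)}.\tag{2.2}$$

The infimum is over $C^1$ paths $\psi:[0,T]\to\mathcal H$ of unit speed from $x$ to $y$. For $\eta=0$ this gives $d(x,y)=1\wedge(\|x-y\|/\varepsilon)$.

For probability measures, $\tilde d(\nu_1,\nu_2)$ is the infimum of $\int\tilde d\,d\pi$ over all couplings $\pi$ of $\nu_1$ and $\nu_2$. The $L^2$-spectral gap of a kernel with invariant measure $\mu$ is $1-\beta$, where $\beta$ is its norm on the mean-zero functions in $L^2(\mu)$.

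### 2.3. Dimension-independent spectral gaps for pCN

**Assumption 2.1.** There are $R,r>0$ and $\alpha_0\in(0,1]$ such that $\alpha\big(x,(1-\rho)x+z\big)\ge\alpha_0$ whenever $\|x\|\ge R$ and $\|z\|<r$.

**Assumption 2.2.** There are $\eta\ge0$ and $L>0$ such that

$$|\Phi(x)-\Phi(y)|\le L\,e^{\eta(\|x\|\vee\|y\|)}\|x-y\|\qquad\text{for all }x,y\in\mathcal H.$$

Under these assumptions every $\mu_m$ is well defined; see Lemma A.1.

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold. Define $\tilde d$ by (2.2), with $\eta$ as in Assumption 2.2, any $\varepsilon>0$ and any $V$ from (2.1). Then there are $C<\infty$ and $\theta\in(0,1)$ such that*

$$\tilde d(\nu_1\mathcal P_m^n,\nu_2\mathcal P_m^n)\le C\theta^n\,\tilde d(\nu_1,\nu_2)$$

*for all $m\le\infty$, all $n\ge0$ and all probability measures $\nu_1,\nu_2$ on $\mathcal H_m$. In particular, there is an $\tilde n$, independent of $m$, such that $\mathcal P_m^{\tilde n}$ contracts $\tilde d$ by the factor $\frac12$.*

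**Theorem 2.4.** *Under the same assumptions, and for every $m\le\infty$, the measure $\mu_m$ is the only invariant probability measure of $\mathcal P_m$. The $L^2$-spectral gap of $\mathcal P_m$ is at least $1-\theta$.*

*Remark.* These statements contain Theorems 2.12, 2.14 and 2.15 of HSV.

- Their acceptance condition (Assumption 2.10) is Assumption 2.1 with radius either $r$ or $r\|x\|^a$, where $a\in(\frac12,1)$. Both radii are bounded below on $\{\|x\|\ge R\}$, so both cases are covered. HSV require the growing radius when $V$ is exponential or $\Phi$ is only locally Lipschitz. We do not.
- Their global Lipschitz condition (Assumption 2.11) gives Assumption 2.2 with $\eta=0$.
- Their local Lipschitz condition (Assumption 2.13) gives Assumption 2.2 for every $\eta>0$. Under it, Theorem 2.3 holds for all $\eta,\varepsilon>0$, and in particular for the small values that they consider.

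### 2.4. Dimension-dependent spectral gaps for RWM

HSV contrast pCN with the random walk Metropolis algorithm (RWM), whose proposal is $x+\sqrt{2\delta}\,\Pi_m\xi$. This comparison is independent of the rest of the article, and we include it for completeness. Bounds of the same kind appear in Andrieu et al. (2024).

**Proposition 2.5.** *Let $m<\infty$ and $\lambda_1,\dots,\lambda_m>0$. The $L^2$-spectral gap of RWM with target $\gamma_m$ is at most $\delta(1+\delta/2)^{-1-m/2}$.*

*Proof.* After rescaling the coordinates, the target has the standard normal density $\varphi$ on $\mathbb R^m$ and the increment is $h\sim\mathcal N(0,2\delta I)$. Given $h$, the acceptance probability in stationarity is

$$\int\varphi(x)\wedge\varphi(x+h)\,dx\le\int\sqrt{\varphi(x)\varphi(x+h)}\,dx=e^{-|h|^2/8}.$$

The gap is at most the Dirichlet form of the unit vector $f(x)=x_1$, which is therefore at most $\frac12\mathbb E[h_1^2e^{-|h|^2/8}]=\delta(1+\delta/2)^{-1-m/2}$. ∎

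For $\delta\sim m^{-a}$, this bound decays faster than any power of $m$ if $0\le a<1$, and is $O(m^{-a})$ if $a\ge1$. It thus implies Theorem 2.17 of HSV.

## 3. Spectral gap: Proofs

Fix $m\le\infty$. The constants in Sections 3.1–3.4 are defined through $\zeta$ rather than $\Pi_m\zeta$, so none of them depends on $m$. The expectations that define them are finite by Fernique's theorem.

By Assumption 2.2, $\Phi$ is bounded on bounded sets. After decreasing $\alpha_0$ we may therefore assume that

$$\alpha\big(x,(1-\rho)x+z\big)\ge\alpha_0\qquad\text{for all }x\in\mathcal H\text{ and }\|z\|<r.\tag{3.1}$$

Given $x,y\in\mathcal H_m$, take one step from each with the same pair $(\zeta,U)$, and call the results $X'$ and $Y'$. Let $G$ be the event that both proposals are accepted, and $N$ the event that exactly one is. Since $\|\Pi_m\zeta\|\le\|\zeta\|$, the event $G$ contains $\{\|\zeta\|<r,\ U\le\alpha_0\}$. Hence

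$$\rho\,\mathbb P(G)\ \ge\ c:=\rho\,\alpha_0\,\mathbb P(\|\zeta\|<r)\in(0,1].\tag{3.2}$$

If $\|x\|\le s$, then $\|p_x\|\le(1-\rho)s+\rho\,(\|\zeta\|/\rho)$. Every convex nondecreasing function $h\ge0$ therefore satisfies

$$h(\|p_x\|)\le(1-\rho)h(s)+h(\|\zeta\|/\rho).\tag{3.3}$$

### 3.1. Lyapunov functions

**Lemma 3.1.** *With $K=1+\mathbb EV(\zeta/\rho)$, we have $\mathbb EV(X')\le(1-c)V(x)+K$.*

*Proof.* The function $V$ is a convex nondecreasing function of the norm. By (3.3),

$$V(X')-V(x)\le-\rho V(x)\,\mathbf 1_{\{p_x\text{ is accepted}\}}+V(\zeta/\rho).$$

Take expectations and use (3.2). ∎

### 3.2. Contraction at all distances

Put $Z=e^{\eta\|\zeta\|/\rho}$, $B=4\,\mathbb EZ/c$ and $\ell=12L/c$. Define

$$w(x,y)=B+e^{\eta(\|x\|\vee\|y\|)},\qquad \tau(x,y)=\ell\,\|x-y\|\,w(x,y),\qquad g=1-e^{-\tau}.$$

From now on, a function written without arguments is evaluated at $(x,y)$, and a prime means evaluation at $(X',Y')$.

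**Lemma 3.2.** *For all $x,y\in\mathcal H_m$,*

$$\mathbb Eg'\le\Big(1-\frac c2\,e^{-\tau}\Big)\,g.$$

*Proof.* We start from the pointwise inequality

$$e^{-\tau'}\ \ge\ e^{-\tau}\big(1+(\tau-\tau')\mathbf 1_G-\mathbf 1_N\big).\tag{3.4}$$

On $G$ this is $e^u\ge1+u$. On $N$ the right-hand side is zero. If both proposals are rejected, it is an equality.

Apply (3.3) to $p_x$ and $p_y$, with $h(s)=e^{\eta s}$ and $s=\|x\|\vee\|y\|$. This gives

$$w(p_x,p_y)\le w+Z\le w\,(1+Z/B).\tag{3.5}$$

Since $p_x-p_y=(1-\rho)(x-y)$, on $G$ we have $\tau'\le\tau(1-\rho+Z/B)$. By (3.2) and the choice of $B$,

$$\mathbb E\big[(\tau-\tau')\mathbf 1_G\big]\ge\tau\big(\rho\,\mathbb P(G)-\mathbb EZ/B\big)\ge\tfrac34c\tau.$$

The map $u\mapsto1\wedge e^u$ is $1$-Lipschitz. By Assumption 2.2, (3.5) and the choice of $\ell$,

$$\begin{aligned}\mathbb P(N)&=\mathbb E\,|\alpha(x,p_x)-\alpha(y,p_y)|\le|\Phi(x)-\Phi(y)|+\mathbb E\,|\Phi(p_x)-\Phi(p_y)|\\&\le L\|x-y\|\,\big(w+\mathbb E\,w(p_x,p_y)\big)\le3L\|x-y\|\,w=\tfrac14c\tau.\end{aligned}$$

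Taking expectations in (3.4) now yields $\mathbb Ee^{-\tau'}\ge e^{-\tau}(1+c\tau/2)$. Equivalently, $\mathbb Eg'\le g-\frac c2\tau e^{-\tau}$. The claim follows because $\tau\ge g$. ∎

### 3.3. The weighted contraction

The factor in Lemma 3.2 never exceeds $1$, and it is bounded away from $1$ on bounded sets. Outside a bounded set, Lemma 3.1 provides the decay. To combine the two, let $S(x,y)=V(x)+V(y)$. The set $\{S\le4K/c\}\subset\mathcal H\times\mathcal H$ is bounded, so $\tau$ has a finite supremum $\tau_*$ on it. Put

$$\kappa=\frac c2\,e^{-\tau_*},\qquad A=\frac{4K}\kappa,\qquad \theta=\sqrt{1-\kappa/3},\qquad D=\sqrt{g\,(A+S)}.$$

**Proposition 3.3.** *For all $x,y\in\mathcal H_m$, we have $\mathbb ED'\le\theta D$.*

*Proof.* By the Cauchy–Schwarz inequality and Lemmas 3.1 and 3.2,

$$(\mathbb ED')^2\le\mathbb Eg'\cdot\mathbb E(A+S')\le D^2\Big(1-\frac c2\,e^{-\tau}\Big)\Big(1+\frac{2K-cS}{A+S}\Big).$$

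If $S\le4K/c$, the product of the two brackets is at most $(1-\kappa)(1+\kappa/2)\le1-\kappa/2$.

If $S>4K/c$, the first bracket is at most $1$. The second is decreasing in $S$, so it is at most

$$1-\frac{2K}{A+4K/c}=1-\frac1{2/\kappa+2/c}\le1-\frac\kappa3,$$

where we used $\kappa\le c/2$. ∎

### 3.4. The Wasserstein spectral gap

*Proof of Theorem 2.3.* Write $F_1\asymp F_2$ if each function is bounded by a constant multiple of the other on $\mathcal H\times\mathcal H$. We first check that $D\asymp\tilde d$. By symmetry, assume $\|x\|\ge\|y\|$, and put $u=\|x-y\|e^{\eta\|x\|}/\varepsilon$.

The straight segment from $x$ to $y$ shows that $d\le1\wedge u$. Conversely, every path in (2.2) has $T\ge\|x-y\|$, and it satisfies $\|\psi(t)\|\ge\|x\|-\varepsilon$ for $t\le\varepsilon\wedge T$. Hence

$$\frac1\varepsilon\int_0^Te^{\eta\|\psi(t)\|}\,dt\ \ge\ e^{\eta(\|x\|-\varepsilon)}\Big(1\wedge\frac{\|x-y\|}\varepsilon\Big)\ \ge\ e^{-\eta\varepsilon}(1\wedge u).$$

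Since $\tau\asymp u$, we obtain $d\asymp1\wedge u\asymp1\wedge\tau\asymp g$. Also $A+S\asymp1+S$. Thus $D\asymp\tilde d$.

Now let $(X_n,Y_n)$ be the Markov chain obtained by repeating the coupled step with independent inputs. Proposition 3.3 gives $\mathbb ED(X_n,Y_n)\le\theta^n\,\mathbb ED(X_0,Y_0)$. Therefore

$$\mathbb E\,\tilde d(X_n,Y_n)\le C\theta^n\,\mathbb E\,\tilde d(X_0,Y_0),\tag{3.6}$$

with $C$ independent of $m$. If $(X_0,Y_0)$ is a coupling of $\nu_1$ and $\nu_2$, then $(X_n,Y_n)$ is a coupling of $\nu_1\mathcal P_m^n$ and $\nu_2\mathcal P_m^n$. Taking the infimum over the initial coupling proves the theorem. ∎

### 3.5. Uniqueness and the $L^2$-spectral gap

*Proof of Theorem 2.4.* By Lemma A.1, $\mathcal P_m$ is reversible with respect to $\mu_m$, and $\mu_m(V)<\infty$. Let $f$ be bounded and Lipschitz, with $\mu_m(f)=0$. Since $\tilde d\ge d\ge1\wedge(\|x-y\|/\varepsilon)$, the difference $|f(x)-f(y)|$ is at most a constant times $\tilde d(x,y)$. Applying (3.6) with $X_0=x$ and $Y_0\sim\mu_m$ gives

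$$|\mathcal P_m^nf(x)|=\big|\mathbb E[f(X_n)-f(Y_n)]\big|\le C_f\,\theta^n\sqrt{1+V(x)+\mu_m(V)}.\tag{3.7}$$

If $\nu$ is an invariant probability measure, then $\nu(f)=\nu(\mathcal P_m^nf)\to0$ by bounded convergence. Bounded Lipschitz functions determine a probability measure, so $\nu=\mu_m$.

Next, (3.7) gives $\|\mathcal P_m^nf\|_2\le C_{f,m}\theta^n$ in $L^2(\mu_m)$. Normalise so that $\|f\|_2=1$. By self-adjointness,

$$\|\mathcal P_m^nf\|_2^2=\langle f,\mathcal P_m^{2n}f\rangle\le\|\mathcal P_m^{2n}f\|_2.$$

By induction, $\|\mathcal P_mf\|_2^{\,n}\le\|\mathcal P_m^nf\|_2\le C_{f,m}\theta^n$ whenever $n$ is a power of $2$. Taking $n$th roots and letting $n\to\infty$ gives $\|\mathcal P_mf\|_2\le\theta$. Bounded Lipschitz functions are dense in $L^2$ of any finite Borel measure on a metric space, so $\beta\le\theta$. ∎

## 4. Results for the sample-path average

Estimate (3.6) concerns a coupling of whole trajectories. Limit theorems therefore pass directly from the stationary chain to a chain started at any point.

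We use one result of Kipnis and Varadhan (1986). Let $(Y_k)$ be a stationary, ergodic and reversible Markov chain, and let $f$ be centred and square integrable. If $n^{-1}\mathbb E\big(\sum_{k=1}^nf(Y_k)\big)^2\to\sigma^2<\infty$, then $n^{-1/2}\sum_{k=1}^nf(Y_k)$ converges in law to $\mathcal N(0,\sigma^2)$.

**Theorem 4.1.** *In the setting of Theorem 2.3, suppose that $|f(x)-f(y)|\le C_f\,\tilde d(x,y)$ on $\mathcal H_m$. Start the chain at any $x\in\mathcal H_m$, and put $E_n=\frac1n\sum_{k=1}^nf(X_k)-\mu_m(f)$. Then*

$$E_n\to0\ \text{ a.s.},\qquad \sqrt n\,E_n\Rightarrow\mathcal N(0,\sigma^2),\qquad n\,\mathbb EE_n^2\to\sigma^2,$$

*where $\sigma^2$ does not depend on $x$ and satisfies $\sigma^2\le\frac{1+\theta}{1-\theta}\operatorname{Var}_{\mu_m}(f)$.*

*Proof.* Since $\mu_m(V)<\infty$, we have $f\in L^2(\mu_m)$, and we may assume $\mu_m(f)=0$. Run the coupled chain with $X_0=x$ and $Y_0\sim\mu_m$.

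By Theorem 2.4, the stationary chain $(Y_k)$ is ergodic and $|\langle f,\mathcal P_m^kf\rangle|\le\theta^k\|f\|_2^2$. The third assertion therefore holds for $(Y_k)$, with

$$\sigma^2=\|f\|_2^2+2\sum_{k\ge1}\langle f,\mathcal P_m^kf\rangle\le\frac{1+\theta}{1-\theta}\|f\|_2^2.$$

The first two hold for $(Y_k)$ by the theorems of Birkhoff and of Kipnis and Varadhan. All three transfer to $(X_k)$ once we know that $\sum_k|f(X_k)-f(Y_k)|$ is square integrable.

Put $\Delta_k=\tilde d(X_k,Y_k)$. Then $\mathbb E\Delta_k^2\le(\mathbb E\Delta_k)^{1/2}(\mathbb E\Delta_k^3)^{1/2}$. The first factor decays geometrically by (3.6). For the second, note that $\Delta_k^3\le(1+V(X_k)+V(Y_k))^2$ and that $V^2$ is again of the form (2.1). Lemmas 3.1 and A.1, applied to $V^2$, show that $\mathbb E\Delta_k^3$ is bounded in $k$. Hence $\sum_k(\mathbb E\Delta_k^2)^{1/2}<\infty$, as required. ∎

This contains Theorem 4.3 of HSV, without its assumption of full support. It also contains their Theorem 4.4, which concerns functions that are Lipschitz for a metric $d'\le\tilde d$. Their remaining statements on sample averages are a central limit theorem for $f\in L^2$ and a mean square error bound. HSV obtain these by inserting the $L^2$-gap into results of Cuny and Lin (2009) and Rudolf (2012), and Theorem 2.4 supplies the same input.

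## 5. Conclusion

The dimension-independent gap for pCN rests on three properties of the coupled step. The proposal contracts distances, both chains accept with probability bounded below, and they disagree with probability at most proportional to their weighted distance. The function $1-e^{-\tau}$ turns these properties into one inequality that is valid at every scale.

Sections 3.1–3.4 use only two facts about the noise: it charges small balls, and its norm has exponential moments. Gaussianity is needed only to identify the invariant measure. The resulting rate $\theta=(1-\frac c6e^{-\tau_*})^{1/2}$ is explicit but typically very close to $1$. The argument establishes uniformity in the dimension and does not aim at sharp constants.

## Appendix: Gaussian measures

Fernique's theorem [Bogachev (1998), Theorem 2.8.5] states that $\mathbb Ee^{a\|\xi\|^2}<\infty$ for some $a>0$. In particular, $\mathbb Ee^{v\|\xi\|}<\infty$ for every $v$.

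We also used that $\mathbb P(\|\xi\|<s)>0$ for every $s>0$. To see this, choose $k$ with $\sum_{i>k}\lambda_i^2<s^2/2$. The events $\{\|\Pi_k\xi\|^2<s^2/2\}$ and $\{\|\xi-\Pi_k\xi\|^2<s^2/2\}$ are independent. The first has positive probability because $k$ is finite, and the second by Markov's inequality.

**Lemma A.1.** *Let Assumptions 2.1 and 2.2 hold, and let $m\le\infty$. Then $\mu_m$ is a well-defined probability measure, it integrates every $V$ in (2.1), and $\mathcal P_m$ is reversible with respect to it.*

*Proof.* Taking $z=0$ in (3.1) gives $e^{-\Phi(x)}\le\alpha_0^{-1}e^{-\Phi((1-\rho)x)}$. After $O(\log(2+\|x\|))$ iterations the argument lies in the unit ball, where $\Phi$ is bounded. Hence $e^{-\Phi}$ grows at most polynomially, and the first two claims follow from Fernique's theorem.

Let $x\sim\gamma_m$ be independent of $\zeta$. The pair $(x,p_x)$ is centred Gaussian. Both components have law $\gamma_m$, because $(1-\rho)^2+2\delta=1$, and their cross-covariance is $1-\rho$ times the covariance of $\gamma_m$. So the law of the pair is symmetric. The function $e^{-\Phi(x)}\alpha(x,y)=e^{-\Phi(x)}\wedge e^{-\Phi(y)}$ is symmetric too. Accepted moves thus contribute a symmetric measure to $\mu_m(dx)\mathcal P_m(x,dy)$, and rejected moves contribute a measure on the diagonal. ∎
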